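# Uniqueness of nodal radial solutions of the Brezis–Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In all sufficiently large dimensions we classify the radial solutions of the Brezis–Nirenberg problem in a ball. For every $k$ and every admissible $\lambda$ there is, up to sign, exactly one with $k$ nodal domains. In every dimension $n\ge7$ we prove this for $\lambda\le\lambda_0(n)$, with $\lambda_0$ independent of $k$. In that range we also obtain nondegeneracy, the exact Morse index, and pointwise asymptotics that are uniform in $k$.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$ and consider
$$-\Delta u=\lambda u+|u|^{4/(n-2)}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{P}$$
Let $\mathcal S_k(\lambda)$ be the set of radial solutions with exactly $k$ nodal domains and $u(0)>0$. Let $\lambda_k$, $k\ge1$, be the $k$-th radial Dirichlet eigenvalue of $-\Delta$. The set $\mathcal S_k(\lambda)$ is empty for $\lambda\le0$ by Pohozaev's identity, and for $\lambda\ge\lambda_k$ by Sturm comparison.

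### Previous results

We use the following existence theorem (see [CSS, ABP]; it is stated in this form in [AGGPV, Theorem B]).

**(E)** *If $n\ge7$, $k\ge1$ and $0<\lambda<\lambda_k$, then $\mathcal S_k(\lambda)\neq\emptyset$.*

For $n\ge7$, Iacopetti [I] proved that least energy elements of $\mathcal S_2(\lambda)$ form a tower of two bubbles as $\lambda\to0$. The best result in this direction is due to Esposito, Ghoussoub, Pistoia and Vaira [EGPV]. They removed the least energy assumption and found the profiles and exact rates for each fixed $k$. Towers in other domains were constructed in [IV, Pr], and dimensions $3\le n\le6$ are treated in [AGGPV].

These results do not determine how many elements $\mathcal S_k(\lambda)$ has. Uniqueness is classical for $k=1$ [KL, S]. It fails for $k=2$, $n=5$, where the branch starting at $\lambda_2$ tends to $\lambda_1$ from below [GG]. The recent uniqueness theorems for nodal solutions by Tang [T] and others (for example [CW]) concern different nonlinearities. I know of no earlier uniqueness theorem for (P) with $k\ge2$ that covers all $\lambda$, in any dimension.

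### New results

**Theorem 1 (global classification).** *There is $n_0$ such that, for all $n\ge n_0$, all $k\ge1$ and all $\lambda\in(0,\lambda_k)$, the set $\mathcal S_k(\lambda)$ has exactly one element $u_{k,\lambda}$. It is nondegenerate among radial functions and has radial Morse index $k$. The map $\lambda\mapsto\lambda^{-(n-2)/4}u_{k,\lambda}(0)$ is a decreasing $C^1$ diffeomorphism of $(0,\lambda_k)$ onto $(0,\infty)$.*

Thus the nontrivial radial solutions are exactly the curves $\pm u_{k,\lambda}$, and none of these has a turning point.

**Theorem 2.** *For every $n\ge7$ there is $\lambda_0(n)>0$ such that, for all $0<\lambda\le\lambda_0(n)$ and all $k\ge1$, the set $\mathcal S_k(\lambda)$ has exactly one element. It is nondegenerate in all of $H^1_0(B)$, and its Morse index is $k+n(k-1)$. For $n\ge n_0$ one can take $\lambda_0(n)=(n+2)/2$.*

For $u\in\mathcal S_k(\lambda)$ let $r_1<\dots<r_k=1$ be its zeros, and put $r_0=0$. Let $d_i$ be the maximum point of $r^{(n-2)/2}|u(r)|$ in $(r_{i-1},r_i)$. Set
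$$V_d(r)=\frac{[n(n-2)d^2]^{\frac{n-2}4}}{(d^2+r^2)^{\frac{n-2}2}},\qquad c_n=\frac{(n-2)^2}{2\int_0^\infty r^{n-1}(1+r^2)^{2-n}dr},\qquad \gamma=\frac{n-2}{n-6}.$$

**Theorem 3.** *Fix $n\ge7$. As $\lambda\to0$, uniformly in $k\ge1$, $1\le i\le k$ and $r\in(r_{i-1},r_i)$,*
$$u(r)=(-1)^{i-1}(1+o(1))\,V_{d_i}(r)\Big(1-\frac{r_{i-1}^{n-2}}{r^{n-2}}\Big)\Big(1-\frac{r^{n-2}}{r_i^{n-2}}\Big),$$
$$c_nd_i^{\,n-4}=(1+o(1))\lambda r_i^{n-2},\qquad r_i^2=(1+o(1))d_id_{i+1}\quad(i<k),$$
$$\log d_i=\frac12\Big(\frac{n-2}{n-4}\gamma^{k-i}-1\Big)\log\frac{\lambda}{c_n}+o(\gamma^{k-i}).$$

For fixed $k$ the rates are those of [EGPV]. What is new in Theorem 3 is the uniformity in $k$ and the relative error bound up to the nodal spheres. The case $k=2$ contains the profiles and rates of [I].

The constant $n_0$ comes from a compactness argument and is not explicit. I do not settle uniqueness when $7\le n<n_0$ and $\lambda>\lambda_0(n)$.

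**Method.** The Emden–Fowler variables, the Pohozaev function and the two Wronskians of Section 2 are standard tools (compare [KL, T]). We use them to reduce uniqueness to the absence of blow-up in a Riccati equation. For large $n$, the hardest range is treated by classical averaging. The averaged Riccati equation has an explicit solution, which reflects the adiabatic invariance of the action.

## 2. Reduction to a Riccati equation

Throughout, $a=\frac{n-2}2\ge\frac52$ and $b=2+\frac2a\in(2,3)$. For $\alpha>0$ let $U_\alpha$ solve
$$U''+\tfrac{n-1}rU'+U+|U|^{2/a}U=0,\qquad U(0)=\alpha,\quad U'(0)=0.$$
This solution is global and $C^1$ in $\alpha$. By Sturm comparison it has infinitely many zeros $R_1(\alpha)<R_2(\alpha)<\cdots$, all simple, and $R_k^2<\lambda_k$. The elements of $\mathcal S_k(\lambda)$ are exactly the functions $\lambda^{a/2}U_\alpha(\sqrt\lambda\,r)$ with $R_k(\alpha)^2=\lambda$.

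Put $w(t)=[a(a+1)]^{-a/2}e^{at}U_\alpha(e^t)$ and $\mu=e^{2t}$. Then
$$w''=\big(a^2-\mu-a(a+1)|w|^{2/a}\big)w. \tag{1}$$
Define
$$H=\tfrac12\big(w'^2+(\mu-a^2)w^2+a^2|w|^b\big),\qquad N=\tfrac a2|w|^b,\qquad G=H+N.$$
Then $H'=\mu w^2$, $H(-\infty)=0$ and $2G=w'^2-ww''$. Moreover,
$$|w|<1,\qquad 0<H<\mu/2. \tag{2}$$
Indeed, $H=\int_{-\infty}^t\mu w^2<\mu/2$ up to and including a first time at which $|w|=1$. At such a time the definition of $H$ would give $H\ge\mu/2$.

Set
$$\sigma=-\frac{w'}w,\qquad \rho=\frac{\mu w^2}{2H},\qquad s=\frac NG\in[0,1).$$
Where $w\ne0$,
$$\sigma'=\frac{2G}{w^2}>0,\qquad \rho'=2\rho(1-\sigma-\rho),\qquad s'=-s(1-s)(b\sigma+2\rho), \tag{3}$$
$$\sigma^2=a^2(1-|w|^{2/a})-\mu(1-1/\rho). \tag{4}$$
Let $z_0=-\infty$, $z_i=\log R_i$ and $I_i=(z_{i-1},z_i)$. On $I_i$ the function $\sigma$ increases to $+\infty$, starting from $-a$ if $i=1$ and from $-\infty$ otherwise. So $w$ has exactly one critical point $m_i$ in $I_i$.

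The variation $\varphi=\partial_\alpha w$ solves $\varphi''=(a^2-\mu-(a+1)(a+2)|w|^{2/a})\varphi$. The Wronskians $M=w'\varphi-w\varphi'$ and $Q=w'\varphi'-w''\varphi$ vanish at $-\infty$ and satisfy
$$M'=2(a+1)|w|^{2/a}w\varphi,\qquad Q'=2\mu w\varphi,\qquad 2G\varphi=Mw'+Qw. \tag{5}$$
Since $\varphi/w\to1/\alpha$ at $-\infty$, we have $M>0$ on a maximal interval $(-\infty,t_*)$, where $t_*=t_*(\alpha)\le\infty$. On this interval define
$$c=-\frac QM,\qquad X=\frac{cG+\mu w^2/2}{H},\qquad\text{so that}\quad c=(1-s)(X-\rho).$$

**Lemma 1.** *The function $X$ solves*
$$\begin{aligned}X'&=2\rho(1-X+2c)+b\frac NHc^2\\&=2\rho(1-X)+(1-s)(X-\rho)\big[4\rho+bs(X-\rho)\big].\end{aligned} \tag{6}$$
*If $t_*<\infty$, then $X\to+\infty$ as $t\uparrow t_*$. Moreover $m_1<t_*$, and $X<1$ on $(-\infty,m_1]$.*

Since $bs<4$, the last term in the second line of (6) is nonpositive when $0\le X\le\rho$. We use this repeatedly.

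*Proof.* By (5), $c'=(\mu w^2+bNc)(\sigma+c)/G$. Also $G'=\mu w^2-bN\sigma$. Hence
$$(HX)'=\mu w^2(1+2c)+bNc^2, \tag{7}$$
which is (6).

The linear map $(\varphi,\varphi')\mapsto(M,Q)$ has determinant $2G>0$. So if $t_*<\infty$, then $Q(t_*)\ne0$ and $|X|\to\infty$. By (6), $X'\ge-C(1+|X|)$ near $t_*$, so the limit is $+\infty$.

As $t\to-\infty$, we have $\mu w^2/(bN)\to e_0:=a\alpha^{-2/a}$. L'Hôpital's rule with (5) and (7) gives $c\to-e_0$ and $X\to1-e_0<1$. For $t<m_1$ we have $(H-\mu w^2/2)'=-\mu ww'<0$, so $\rho>1$ on $(-\infty,m_1]$. There (6) gives $X'<0$ whenever $X=1$. Thus $X$ stays below $1$, and $m_1<t_*$. ∎

**Lemma 2.** *Fix $k$ and $\lambda$. Suppose that $z_k(\alpha)<t_*(\alpha)$ for every $\alpha$ with $R_k(\alpha)^2=\lambda$. Then $R_k'(\alpha)<0$ for these $\alpha$, and $\mathcal S_k(\lambda)$ has at most one element. Such an element is radially nondegenerate, with radial Morse index $k$. If also $\lambda\le a+2$, it is nondegenerate in $H_0^1(B)$, with Morse index $k+n(k-1)$.*

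*Proof.* At $z_k$ we have $\partial_\alpha z_k=-\varphi/w'=-M/w'^2<0$. A $C^1$ function on an interval whose derivative is negative at each of its zeros has at most one zero. Applying this to $R_k-\sqrt\lambda$ gives uniqueness.

Decompose the linearized operator into spherical harmonics of degree $\ell$. By Sturm's oscillation theorem, the number of negative eigenvalues of each radial operator equals the number of zeros in $(0,1)$ of its regular zero-energy solution. Zero is an eigenvalue exactly when that solution vanishes at $r=1$.

For $\ell=0$ the solution corresponds to $\varphi$. We have $(\varphi/w)'=-M/w^2<0$, and $\varphi(z_i)\ne0$ for $1\le i\le k$. So $\varphi$ has exactly one zero in each of $I_1,\dots,I_k$.

For $\ell=1$ the solution is $u'$, which vanishes where $\sigma=-a$. This happens once in each of $I_2,\dots,I_k$ and never in $I_1$. Also $u'(1)\neq0$. So this degree contributes $n(k-1)$ to the index and nothing to the kernel.

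For $\ell\ge2$ the quadratic form becomes
$$\int_{-\infty}^{z_k}\Big(\psi'^2+\big[(a+\ell)^2-\mu-(a+1)(a+2)|w|^{2/a}\big]\psi^2\Big)dt.$$
By (2), the square bracket exceeds $a+2-\lambda$. So the form is positive when $\lambda\le a+2$. ∎

## 3. Large dimensions

We prove that $t_*(\alpha)=\infty$ for every $\alpha>0$ once $a$ is large. In this section an *absolute* constant is one independent of both $a$ and $\alpha$.

### 3.1 Amplitude and phase

The function $f(x)=x^2(\mu-a^2+a^2x^{2/a})$ satisfies $xf_x=2f+2ax^b$, so it increases wherever it is positive. Hence there is a unique $A=A(t)>0$ with $f(A)=2H$. By (2), $|w|\le A<1$. Define
$$\Omega^2=aA^{2/a},\qquad N_A=\tfrac a2A^b,\qquad \chi=\frac H{N_A},\qquad \varepsilon=\frac\mu{\Omega^2},\qquad \omega=\frac{w^2}{A^2}.$$
The equation $f(A)=2H$ gives
$$\mu=\Omega^2\chi+a^2(1-A^{2/a}),\qquad \varepsilon>\chi,\qquad \Omega^2=\frac a{1+(\varepsilon-\chi)/a}. \tag{8}$$
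We also have
$$\rho=\frac{\varepsilon\omega}\chi\ge\omega\ge w^2,\qquad s=\frac{\omega^{b/2}}{\chi+\omega^{b/2}}. \tag{9}$$
Differentiating $f(A)=2H$ in $t$ gives $A'/A=-\varepsilon(1-\omega)/(1+\chi)$. Therefore
$$\chi'=2\varepsilon\omega+\frac{b\varepsilon\chi(1-\omega)}{1+\chi}\ge\frac{2\varepsilon\chi}{1+\chi},\qquad \varepsilon'=2\varepsilon+\frac{2\varepsilon^2(1-\omega)}{a(1+\chi)}. \tag{10}$$
By (8), $A\to1$ and $\varepsilon\to0$ at $-\infty$. Thus $\chi$ increases from $0$ to $\infty$.

Next, $w'^2=A^2\Omega^2(1-\omega)(\chi+g_a(\omega))$, where
$$g_a(\omega)=\frac{a\omega(1-\omega^{1/a})}{1-\omega},\qquad 0\le g_a(\omega)\le g(\omega):=\frac{\omega\log(1/\omega)}{1-\omega}\le1.$$
Here $g_a\in C^1[0,1]$, and $g_a\to g$ uniformly as $a\to\infty$. Define a $C^1$ phase $\theta$ by
$$w=A\cos\theta,\qquad w'=-A\Omega\sqrt{\chi+g_a(\omega)}\,\sin\theta.$$
Then $\omega=\cos^2\theta$ and
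$$\theta'=\Omega\sqrt{\chi+g_a(\omega)}-\frac{\varepsilon\sin\theta\cos\theta}{1+\chi}. \tag{11}$$

We treat small, large and intermediate values of $\chi$ in turn.

### 3.2 Small $\chi$

**Lemma 3.** *There are absolute constants $\bar\chi\in(0,1)$ and $\bar a$ such that, if $a\ge\bar a$ and $\chi(t)\le\bar\chi$, then $t<t_*$ and $X(t)<3$.*

*Proof.* Put $L=1296^2$, $\delta=e^{-L}$ and $\bar\chi=\delta^{5/2}/54$. We consider only times with $\chi\le\bar\chi$. For $2\le X\le3$, equation (6) gives
$$X'\le-2\rho+27(1-s)(\rho+s)\mathbf 1_{\{\rho<3\}}.$$
If $w^2\ge\delta$, then (9) gives $1-s\le\chi\delta^{-3/2}$ and $\rho+s\le2\rho/\delta$, so the last term is at most $\rho$. Hence, for $2\le X\le3$,
$$X'\le-\rho+\mathcal L,\qquad \mathcal L=27\big(\rho+s(1-s)\big)\mathbf 1_{\mathcal N},\qquad \mathcal N=\{w^2<\delta,\ \rho<3\}. \tag{12}$$

*Upper bound for $\int\mathcal L$.* By (8), $\mu\le a+a^2(1-|w|^{2/a})$. So on $\mathcal N$, for large $a$, (4) gives
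$$\sigma^2\ge a^2(1-|w|^{2/a})-\tfrac23\mu\ge\tfrac13a^2(1-e^{-L/a})-a\ge\tfrac14aL=:\sigma_*^2.$$
Wherever $|\sigma|\ge\sigma_*$ and $\rho\le3$, (3) shows that $\rho'$ and $s'$ have the sign of $-\sigma$, and that
$$|\rho'|\ge\sigma_*\rho,\qquad |s'|\ge\sigma_*s(1-s).$$
As one moves from $m_i$ towards either end of $I_i$, $|\sigma|$ increases and $|w|$ decreases. Once $\mathcal N$ is entered, $\rho$ and $s$ decrease as well. So $\mathcal N$ meets each component of $I_i\setminus\{m_i\}$ in an interval on which $\rho$ and $s$ are monotone. The integral of $\mathcal L$ over that interval is at most $27(3+1)/\sigma_*$. Thus the integral of $\mathcal L$ over $[m_i,m_{i+1}]\cap\{\chi\le\bar\chi\}$ is at most
$$\frac{216}{\sigma_*}=\frac1{3\sqrt a}.$$

*Lower bound for $\int\rho$.* By (9) and (11), for $a\ge3$,
$$|(\cos^3\theta)'|\le3\omega(\sqrt{2a}+\varepsilon)\le3\rho(\sqrt{2a}+1)\le6\sqrt a\,\rho.$$
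On $[m_i,m_{i+1}]$ the function $\cos\theta$ passes from $\pm1$ to $\mp1$. Hence $\int_{m_i}^{m_{i+1}}\rho\ge1/(3\sqrt a)$ whenever $\chi(m_{i+1})\le\bar\chi$.

*Conclusion.* Suppose $X$ first reaches $3$ at a time $t_2$ with $\chi(t_2)\le\bar\chi$. Let $t_1$ be the last earlier time with $X=2$. By Lemma 1, $t_1>m_1$. Integrate (12) over $[t_1,t_2]$. Each complete interval $[m_i,m_{i+1}]$ contributes at most $0$, and there are at most two incomplete ones. This gives $1\le2/(3\sqrt a)$, which is false. So $X<3$, and Lemma 1 gives $t<t_*$. ∎

### 3.3 Large $\chi$

**Lemma 4.** *There is an absolute constant $K\ge1$ with the following property. If $a\ge400$, and at some $t_1<t_*$ we have $\chi\ge K^2$ and $X\le\chi/K$, then $t_*=\infty$.*

*Proof.* Consider times with $\chi\ge1$. Then $\mu\ge a$ by (8), and
$$\frac{N_A'}{N_A}=-\frac{b\varepsilon\sin^2\theta}{1+\chi}\le-\sin^2\theta. \tag{13}$$
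The ratio $\rho_A=\varepsilon/\chi=\mu A^2/(2H)>1$ satisfies
$$(\log\rho_A)'=2-2\rho_A\Big(\omega+\frac{\chi(1-\omega)}{1+\chi}\Big)\le2-\rho_A.$$
So $(1/\rho_A)'\ge1-2/\rho_A$, and $\rho_A\le3$ from one unit of time after $\chi=1$ onwards. Since $\Omega^2\chi=\mu/\rho_A$ and $\sqrt\mu\ge20$, (11) then gives
$$\tfrac12\sqrt\mu\le\sqrt{\mu/3}-\tfrac32\le\theta'\le2\sqrt\mu.$$
On any later interval $[t,t+1]$, the phase increases by some $\Delta\theta\ge e^t/2\ge10$. Therefore
$$\int_t^{t+1}\sin^2\theta\ge\frac{\Delta\theta/4}{2e^{t+1}}\ge\frac1{16e}.$$
By (13), $N_A$ is decreasing and decays exponentially at an absolute rate. Since $N\le N_A$, there is an absolute $K$ such that
$$J(t):=N_A(t)+b\int_t^\infty N\le KN_A(t)\qquad\text{whenever }\chi(t)\ge1.$$

We claim that $\bar X=H/J$ is a supersolution of (6) for $t\ge t_1$. We have $\bar X\ge\chi/K\ge1$ and
$$\bar X'=2\rho\bar X+b\frac NH\bar X^2+\frac{|N_A'|}H\bar X^2.$$
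If $\rho\ge\bar X$, the right side of (6) at $\bar X$ is nonpositive. If $\rho<\bar X$, it is at most
$$2\rho\bar X+b\frac NH\bar X^2+2\rho(1-2\rho).$$
The last term is at most $1/4$, and it is positive only if $\rho<1/2$. In that case $\sin^2\theta>1/2$ by (9), and (13) gives
$$\frac{|N_A'|}H\bar X^2\ge\frac\chi{2K^2}\ge\frac12.$$
This proves the claim. Since $X(t_1)\le\bar X(t_1)$, we get $X\le\bar X$ on $[t_1,t_*)$. Lemma 1 gives $t_*=\infty$. ∎

### 3.4 The averaged system

For fixed $\chi>0$, put $\omega=\cos^2\theta$ and $d\tau=d\theta/\sqrt{\chi+g(\omega)}$ on $0\le\theta\le\pi/2$. Define the following functions of $\chi$:
$$T=\int d\tau,\quad \langle F\rangle=\frac1T\int F\,d\tau,\quad \bar\omega=\langle\omega\rangle,\quad \beta=\Big\langle\frac\omega{(\chi+\omega)^2}\Big\rangle,\quad S=T(\chi+\bar\omega).$$
Since $g\le1$, we have $1/T\le\sqrt{1+\chi}$.

**Lemma 5.** *There is $S_0>0$ such that $S\ge S_0$ for all $\chi>0$. Moreover,*
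$$S_\chi=T(1-\bar\omega),\qquad T_\chi=-(1+\chi)\beta T,\qquad \lim_{\chi\to0}\chi T_\chi=0.$$

*Proof.* Regard $v=\cos\theta$ as a function of $\tau$. Then
$$v_\tau^2=\chi(1-v^2)-v^2\log v^2,\qquad v_\tau^2-vv_{\tau\tau}=\chi+\omega.$$
Since $vv_\tau$ vanishes at both ends, integration by parts gives
$$S=2\int v_\tau^2\,d\tau=2\int_0^1\sqrt{\chi(1-v^2)-v^2\log v^2}\,dv.$$
Both assertions about $S$ follow.

Now put $\xi=-v_\tau/v\in(0,\infty)$ and $\zeta=\chi/\omega$. Then
$$\xi_\tau=1+\zeta,\qquad \zeta+\log\zeta=\xi^2+\chi+\log\chi.$$
So $T=\int_0^\infty(1+\zeta)^{-1}d\xi$. Differentiating at fixed $\xi$ gives
$$T_\chi=-\frac{1+\chi}\chi\int_0^\infty\frac{\zeta\,d\xi}{(1+\zeta)^3}=-(1+\chi)\beta T.$$
Fix $h>0$. On $\xi\le h$ we have $\zeta\le\chi e^{h^2+\chi}$, which tends to $0$ with $\chi$. Since $2\xi\,d\xi=(1+\zeta)\,d\zeta/\zeta$, the part of the last integral over $\xi\ge h$ is at most $1/(2h)$. Hence $\chi T_\chi\to0$. ∎

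Let $a\to\infty$ in (6), (9) and (10). In the limit $b=2$, $N/H=\omega/\chi$ and $c+\varepsilon=\chi(X+\varepsilon)/(\chi+\omega)$. Equation (6) becomes
$$\chi X'=2\varepsilon\omega(1-X-\varepsilon)+2\omega(c+\varepsilon)^2.$$
Applying $\langle\cdot\rangle$ to the limiting right sides defines the *averaged system*
$$\chi'=\frac{2\varepsilon(\chi+\bar\omega)}{1+\chi},\qquad \varepsilon'=2\varepsilon,\qquad \chi X'=2\varepsilon\bar\omega(1-X-\varepsilon)+2\beta\chi^2(X+\varepsilon)^2. \tag{14}$$
Its use is justified in §3.5.

**Lemma 6.** *There is an absolute $\chi_0\in(0,\bar\chi]$ with the following property. Every solution of (14) with $\chi(0)=\chi_0$, $\varepsilon(0)\ge\chi_0$ and $X(0)=3$ exists for all $t\ge0$, and satisfies $\chi\to\infty$ and $\limsup_{t\to\infty}X/\chi\le0$.*

*Proof.* The first two equations do not involve $X$, and $2\varepsilon\chi/(1+\chi)\le\chi'\le\varepsilon'$. So their solution is global and satisfies $\varepsilon\ge\chi$, $\chi\to\infty$ and $\varepsilon=O(\chi)$.

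*Choice of $\chi_0$.* Put
$$\mathcal I(\chi)=\int_\chi^\infty\frac1x\,\frac d{dx}\Big(\frac1{T(x)}\Big)dx.$$
The integral converges, because $1/T$ is increasing and at most $\sqrt{1+x}$. As $\chi\to0$, Lemma 5 gives $T=o(\log(1/\chi))$, so $1/(\chi T^2)\to\infty$. It also gives
$$\frac{\mathcal I_\chi}{\big(1/(\chi T^2)\big)_\chi}=\frac{-\chi T_\chi}{1+2\chi T_\chi/T}\to0.$$
By l'Hôpital's rule we can fix $\chi_0\le\bar\chi$ such that
$$P_0:=\frac{S_0}{3\chi_0T(\chi_0)^2}-\mathcal I(\chi_0)>0.$$

*An explicit solution.* Put $\Theta=\chi(X+\varepsilon)$ and $\Theta_*=\varepsilon(\chi+\bar\omega)=\varepsilon S/T$. Along (14), Lemma 5 gives
$$\frac{S'}S=\frac{2\varepsilon(1-\bar\omega)}{1+\chi},\qquad -\frac{T'}T=2\beta\Theta_*.$$
The third equation of (14) therefore becomes
$$\Theta'=2\Theta_*+\frac{S'}S\Theta+2\beta\Theta^2. \tag{15}$$
Logarithmic differentiation of $\varepsilon S/T$ shows that $\Theta_*$ also solves (15). Hence $D=\Theta-\Theta_*=\chi X-\varepsilon\bar\omega$ satisfies
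$$D'=\Big(\frac{S'}S-2\frac{T'}T\Big)D+2\beta D^2.$$

If $D(0)\le0$, then $D$ stays nonpositive, while $\Theta$ stays positive by (15). So the solution is global, and $X\le\varepsilon/\chi=O(1)$.

If $D(0)>0$, then $D$ stays positive, and $P=S/(T^2D)$ satisfies
$$P'=-\frac{2\beta S}{T^2}=-\frac{(1/T)'}\varepsilon\ge-\frac{(1/T)'}\chi.$$
Since $D(0)\le3\chi_0$, it follows that $P\ge P_0$ throughout. Thus
$$0<D\le\frac{\chi+\bar\omega}{P_0T}\le\frac{(1+\chi)^{3/2}}{P_0}.$$
The solution is again global, and $X=(\varepsilon\bar\omega+D)/\chi=O(\sqrt\chi)$. ∎

### 3.5 Proof of Theorem 1

Suppose there is a sequence of pairs $(a,\alpha)$ with $a\to\infty$ and $t_*<\infty$. By (8) and (9), equations (6), (10) and (11) form an autonomous system in $(\chi,\varepsilon,X,\theta)$. Translate time so that $\chi(0)=\chi_0$. By Lemma 3, $t_*>0$ and $X(0)<3$. Pass to a subsequence along which $\varepsilon(0)\to\varepsilon_0\in[\chi_0,\infty]$.

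**Case 1: $\varepsilon_0=\infty$.** By (10), $\chi$ reaches $\max(K^2,4K)$ in a time that tends to $0$. By (6), $X'\le112$ whenever $1\le X\le4$. So, far enough along the sequence, $X$ exists and is at most $4$ up to that time. Lemma 4 gives $t_*=\infty$, a contradiction.

**Case 2: $\varepsilon_0<\infty$.** Let $\bar y$ solve (14) with initial value $(\chi_0,\varepsilon_0,3)$. By Lemma 6 there is a time $t_1$ at which $\bar y$ satisfies
$$\chi>K^2,\qquad X<\chi/K. \tag{16}$$
Let $\tilde X$ solve (6) with $\tilde X(0)=3$. Then $X\le\tilde X$ as long as both exist. We claim that $y=(\chi,\varepsilon,\tilde X)$ converges to $\bar y$ uniformly on $[0,t_1]$.

Let $\mathcal K\subset(0,\infty)^2\times\mathbb R$ be a compact convex neighbourhood of $\bar y([0,t_1])$. Write (6) and (10) as $y'=F_a(y,\omega)$. Then $F_a\to F_\infty$ uniformly on $\mathcal K\times[0,1]$, and $\langle F_\infty\rangle$ is the smooth vector field of (14). While $y\in\mathcal K$, (8) and (11) give, uniformly,
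$$\theta'=\sqrt a\,\big(\sqrt{\chi+g(\omega)}+o(1)\big).$$
Thus $\theta$ increases by $\pi$ in a time $\Delta t=O(a^{-1/2})$, during which $y$ changes by $O(\Delta t)$. Using $\theta$ as the integration variable on such an interval gives $\Delta y=(\langle F_\infty\rangle(y)+o(1))\Delta t$. Summing over these intervals,
$$y(t)=y(0)+\int_0^t\langle F_\infty\rangle(y)\,dt'+o(1),$$
uniformly up to the smaller of $t_1$ and the exit time from $\mathcal K$. Gronwall's inequality shows that for large $a$ there is no exit before $t_1$, and it proves the claim.

For large $a$, Lemma 1 now gives $t_1<t_*$, and the true solution satisfies (16) at $t_1$. Lemma 4 again gives $t_*=\infty$, a contradiction.

Hence there is $n_0\ge7$ such that $t_*(\alpha)=\infty$ for all $n\ge n_0$ and all $\alpha>0$. So Lemma 2 applies for all $k$ and $\lambda$. In particular $R_k'<0$ on $(0,\infty)$, and by (E) the range of $R_k^2$ is $(0,\lambda_k)$. This proves Theorem 1. Since $\frac{n+2}2=a+2<a^2<\lambda_1$, it also proves the last sentence of Theorem 2. ∎

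## 4. Small $\lambda$ in every dimension $n\ge7$

Now $a\ge5/2$ is fixed, and constants may depend on $a$. Limits are taken along an **arbitrary** sequence of pairs $(\alpha,i)$ with $z_i(\alpha)\to-\infty$. The index $i$ need not be bounded, and this is what gives uniformity in $k$.

**Lemma 7.** *Write $m=m_i$. Along any such sequence:*

(a) *$|w(m+\cdot)|\to\operatorname{sech}^a$ in $C^2_{\rm loc}(\mathbb R)$, and both $m-z_{i-1}$ and $z_i-m$ tend to $\infty$.*

(b) *Uniformly for $t\in I_i$,*
$$|w(t)|=(1+o(1))\operatorname{sech}^a(t-m)\,(1-e^{-2a(t-z_{i-1})})(1-e^{-2a(z_i-t)}).$$

(c) *At each finite endpoint $z$ of $I_i$, we have $2H(z)=(4^{a+1}a^2+o(1))e^{-2a|z-m|}$.*

(d) *Put $\mathcal H(x)=\int_{-\infty}^xe^{2y}\operatorname{sech}^{2a}y\,dy$. Then $e^{-2m}H(m+x)\to\mathcal H(x)$ for each $x$, and $e^{-2m}H(z_i)\to\mathcal H(\infty)$.*

*Proof.* Since $w'(m)=0$, (2) gives $1-\mu/a^2<|w(m)|^{2/a}<1$. The function $\operatorname{sech}^a$ solves (1) with $\mu=0$ and data $(1,0)$. Continuous dependence gives (a). As $\sigma$ is monotone and $\sigma(m+x)\to a\tanh x$, we also get $|w(t)|\le Ce^{-|t-m|}$ on $I_i$.

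Choose either side of $m$. Let $l\le\infty$ be the distance to the endpoint of $I_i$ on that side, and put $W(x)=|w(m\pm x)|$ for $0\le x<l$. Let $Y=e^{ax}(aW-W_x)$. Since $W_x\le0$, (1) gives
$$0\le\frac{Y_x}Y\le\frac{\mu+a(a+1)W^{2/a}}a.$$
For fixed $h$, the integral of the right side over $(h,l)$ is $O(e^{-2h/a})+o(1)$. By (a),
$$Y(h)\to ae^{ah}\operatorname{sech}^ah\,(1+\tanh h),$$
and this limit tends to $2^{a+1}a$ as $h\to\infty$. So $Y$ is as close as we wish to $2^{a+1}a$ on $[h,l)$, if we first take $h$ large and then go far along the sequence.

Evaluating $Y$ at $x=l<\infty$ gives (c). The formula
$$W(x)=e^{ax}\int_x^le^{-2ay}\,Y(y)\,dy$$
gives (b) for $x\ge h$, and (a) gives it for $x\le h$.

Finally, $H(z_{i-1})\le e^{2z_{i-1}}/2=o(e^{2m})$. So (d) follows from $H'=\mu w^2$, (b) and dominated convergence. ∎

### Proof of Theorem 3

We have $e^{z_i}=\sqrt\lambda\,r_i$, $e^{m_i}=\sqrt\lambda\,d_i$ and
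$$u(r)=[a(a+1)]^{a/2}r^{-a}w(\log(\sqrt\lambda\,r)).$$
Since $z_i\le\frac12\log\lambda$, Lemma 7 applies uniformly in $k$ and $i$. Part (b) is the first formula of the theorem.

The substitution $r=e^y$ shows that $c_n=2\cdot4^aa^2/\mathcal H(\infty)$. Put $m_*=\frac12\log c_n$. Compare (c) with (d) at $z_i$, and then apply (c) on both sides of $z_i$. This gives
$$a(z_i-m_*)=(a-1)(m_i-m_*)+o(1),\qquad 2z_i=m_i+m_{i+1}+o(1), \tag{17}$$
where the second relation holds whenever $z_{i+1}\to-\infty$. These are the next two formulas of the theorem.

They imply $m_i-m_*=\gamma(m_{i+1}-m_*)+o(1)$, since $\gamma=a/(a-2)$. Iterating, and using $\gamma>1$, we obtain
$$m_i-m_*=\gamma^{k-i}\Big(\frac a{a-1}(z_k-m_*)+o(1)\Big).$$
Since $z_k-m_*=\frac12\log(\lambda/c_n)$ and $\log d_i=m_i-z_k$, the last formula follows. ∎

### Proof of Theorem 2

Put $\mathcal E=(1-s)(4\rho+bs)$.

**Lemma 8.** *Along any sequence as above,*
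$$\limsup\int_{m_i}^{z_i}\mathcal E\le\frac1a,\qquad\text{and, if }i\ge2,\qquad \limsup\int_{z_{i-1}}^{m_i}\mathcal E\le\frac1a.$$
*Also, $\mathcal E\to0$ uniformly on $|t-m_i|\le h$ for each fixed $h$.*

*Proof.* Write $m=m_i$. We have $1-s\le H/N$ and
$$\rho(1-s)=\frac{\mu w^2}{2G}\le\frac\mu{a|w|^{2/a}}. \tag{18}$$
Together with (2) and Lemma 7(a), these prove the last assertion.

We next show that $\int\rho(1-s)\to0$ on both intervals. On $[m,z_i]$, parts (b) and (d) of Lemma 7 give $\rho\le Ce^{-(2a-2)(t-m)}$, so dominated convergence applies.

Now let $i\ge2$ and $z=z_{i-1}$. On $[z,z+1]$, parts (b) and (c) give $w^2\le CH(z)$, so $\rho\le C\mu$. On $[z+1,m]$, part (b) gives $|w|\ge C^{-1}e^{-a(m-t)}$, so the right side of (18) is at most $Ce^{2m}$. Hence
$$\int_z^m\rho(1-s)\le Ce^{2m}(m-z).$$
This tends to $0$, because (17) for the index $i-1$, with $a>2$, gives $m-z=O(|m|)$.

It remains to integrate $bs(1-s)$ over $|t-m|\ge h$. There $|\sigma|\ge a\tanh h-o(1)$. By (3),
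$$|\sigma|\,bs(1-s)\le\begin{cases}-s',&t>m,\\ s'+2\rho(1-s),&t<m.\end{cases}$$
So each side contributes at most $(1+o(1))/(a\tanh h)$. Let $h\to\infty$. ∎

On $(-\infty,t_*)$ put $j=1/\max(1,X)\in(0,1]$. This function is locally Lipschitz, and (6) gives
$$j'\ge2\rho\,j(1-j)-\mathcal E\qquad\text{almost everywhere}. \tag{19}$$
By Lemma 1, $j(m_1)=1$, and $j\to0$ at $t_*$ if $t_*$ is finite.

Fix $h$ with $\log(\mathcal H(0)/\mathcal H(-h))>30$. Recall that $2\rho=H'/H$ and $1/a\le0.4$. By Lemmas 7 and 8 there is $\bar z=\bar z(n)$ such that the following hold whenever $z_i(\alpha)\le\bar z$:

1. $\int_{m_i}^{z_i}\mathcal E\le0.41$, and also $\int_{z_{i-1}}^{m_i}\mathcal E\le0.41$ if $i\ge2$.
2. $m_i-h>z_{i-1}$, $\ \int_{m_i-h}^{m_i}2\rho\ge30$, and $\int_{m_i-h}^{m_i}\mathcal E\le0.05$.

Suppose $z_k\le\bar z$. We show by induction that $m_i<t_*$ and $j(m_i)\ge0.9$ for all $i\le k$. This holds for $i=1$.

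Assume it holds for $i-1$. By (19) and property 1, we have $m_i<t_*$ and $j\ge0.08$ on $[m_{i-1},m_i]$. If $j\le0.95$ throughout $[m_i-h,m_i]$, then $j(1-j)\ge0.04$ there. By (19) and property 2, $j$ would then increase by at least $1.2-0.05>1$, which is impossible. So $j>0.95$ somewhere in that interval, and property 2 gives $j(m_i)\ge0.9$. This completes the induction.

One more use of property 1 gives $z_k<t_*$. Thus Lemma 2 applies for every $k$ whenever
$$\lambda\le\lambda_0(n):=\min\{e^{2\bar z},\,a+2\}.$$
Together with (E), this proves Theorem 2. ∎
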